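# Resolution commutes with reduction for nested constraints with arbitrary structure functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canepa and Schiavina proved that BFV resolution commutes with reduction for nested coisotropic embeddings with constant structure functions. They conjectured a version for general structure functions, with the master equation holding up to exact terms. We prove that it holds with the exact master equation near the constraint set of every nested embedding with smooth first quotient. We also give a necessary and sufficient condition for it to hold globally. The condition is automatic in relative codimension at most two and can fail in relative codimension three. Finally, we construct the quantum double BFV operators in deformation quantisation.

## 1. Introduction

### 1.1 Setting

A *nested system* is a finite-dimensional symplectic manifold $(F,\omega)$ with smooth maps $\phi:F\to\mathbb R^k$ and $\psi:F\to\mathbb R^l$ such that $0$ is a regular value of $\phi$ and of $(\phi,\psi)$, and
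$$\emptyset\neq C=\{\phi=\psi=0\}\ \subset\ C_0=\{\phi=0\}$$
are both coisotropic. We write $C^\infty(\underline C)$ for the Poisson algebra of leafwise constant functions on $C$.

The system has *smooth first stage* if the leaves of $C_0$ are the fibres of a surjective submersion $\pi:C_0\to M$. Then $C=\pi^{-1}(C_{\rm res})$ for a closed coisotropic submanifold $C_{\rm res}$ of the symplectic manifold $M$.

We use the following ghosts and antighosts. The variables $b,r,u$ are called $\chi^\dagger,\rho^\dagger,\mu^\dagger$ in [CS].

| | $\lambda^a,\lambda^\dagger_a$ | $\chi^i,b_i$ | $\rho^i,r_i$ | $\mu^i,u_i$ |
|---|---|---|---|---|
| degree | $1,-1$ | $1,-1$ | $1,-1$ | $2,-2$ |
| internal degree | $0,0$ | $0,0$ | $1,-1$ | $1,-1$ |

Here $1\le a\le l$ and $1\le i\le k$. The brackets are $\{\lambda^a,\lambda^\dagger_c\}=\delta^a_c$ and $\{\chi^i,b_j\}=\{\rho^i,r_j\}=\{\mu^i,u_j\}=\delta^i_j$. Put
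$$P=C^\infty(F)[\lambda,\lambda^\dagger],\qquad A=P[\chi,b],\qquad D=A[\rho,r,\mu,u].$$
We write $H(A,S)$ for the cohomology of $\{S,\cdot\}$, and $H^0_{\rm int}$ for cohomology in internal degree zero.

A *BFV charge* is an element $S\in A^1$ with $\{S,S\}=0$ and $S\equiv\chi^i\phi_i+\lambda^a\psi_a$ modulo antighosts. Give $\chi$ *weight* $1$, $b$ weight $-1$, and $P$ weight $0$. We call $S$ *adapted* if all its terms have weight at most $1$.

As in [CS], let $\mathcal C_S$ be the graded submanifold defined by the ideal $\mathbb I_S=(b_i,\{S,b_i\})$. A *strict double resolution* of $S$ is a pair $\mathbb S,\check S\in D^1$, of internal degrees $1$ and $0$, with
$$\mathbb S\equiv\rho^i\{S,b_i\}|_{b=0}+\mu^ib_i,\qquad \check S\equiv S\pmod{(r,u)},$$
$$\{\mathbb S,\mathbb S\}=\{\mathbb S,\check S\}=\{\check S,\check S\}=0 .$$

For a vector bundle $E\to M$ with a connection, let $\mathbb F(M,E)$ be the graded manifold with functions $\Gamma(\Lambda E\otimes\Lambda E^*)$, where $E$ has degree $1$ and $E^*$ has degree $-1$. It carries Rothstein's symplectic form [Ro]
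$$\omega_M+d\big(\lambda^\dagger_a(d\lambda^a-\varpi^a_c\lambda^c)\big),\tag{1}$$
where $\lambda^a$ is a local frame with $\nabla\lambda^a=\varpi^a_c\lambda^c$.

A *residual model* is such a manifold with a degree-one function $S_{\rm res}$ satisfying $\{S_{\rm res},S_{\rm res}\}=0$, whose antighost-free part $s\in\Gamma(E)$ is transverse to zero with zero set $C_{\rm res}$. We say that $S$ *reduces to* this model if $\mathcal C_S$ is coisotropic and there is a submersion $p:\mathcal C_S\to\mathbb F(M,E)$ covering $\pi$ such that:

- the pull-back of (1) is the restricted symplectic form;
- $p^*S_{\rm res}=S|_{\mathcal C_S}$.

Thus $p$ is the coisotropic reduction of $\mathcal C_S$, as a Hamiltonian dg manifold.

We use the standard BFV theorem [St, Sc1, Sc2]. Charges exist and are unique up to Poisson automorphism. Setting the antighosts to zero and restricting to the constraint set is a quasi-isomorphism onto the leafwise de Rham algebra. It induces a Poisson isomorphism on $H^0$.

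### 1.2 Previous results

Canepa and Schiavina [CS, §2.3] consider systems with
$$\{\phi,\phi\}=f\phi,\qquad\{\psi,\psi\}=h\psi,\qquad\{\phi,\psi\}=m\phi+g\psi.\tag{2}$$
They assume a smooth first stage, global defining functions $\underline\psi$ for $C_{\rm res}$, and a charge of a special form, linear in the antighosts.

Their theorem "Resolution commutes with reduction" treats *constant* $f,g,h,m$. It gives a strict double resolution and identifies the reduction with a residual model. In the remark "Generalisation" they conjecture an extension to all nested embeddings, with $\{\check S,\check S\}$ only $\{\mathbb S,\cdot\}$-exact. They also conjecture the isomorphisms (3) below. Their general quantisation theorem [CS, §2.4] assumes that the two quantum charges exist.

I know of no later work on these conjectures. Related constructions [BCZ, Ca, BC] concern Hamiltonian actions of graded or dg Lie algebras, and so have constant structure functions. Maier [Ma] treats reduction of star products by stages for group actions.

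### 1.3 New results

Say that $\psi$ *descends* if there are a vector bundle $E\to M$, a section $s$ of $E$, and an isomorphism $\tau:\pi^*E\to C_0\times\mathbb R^l$ with $\tau(\pi^*s)=\psi|_{C_0}$.

**Theorem 1.** *Consider any nested system.*

1. *Every adapted BFV charge $S$ has a strict double resolution, polynomial in all ghosts, and there is a quasi-isomorphism of dg Poisson algebras $(A,S)\to(D,\mathbb S+\check S)$.*
2. *Suppose the first stage is smooth. Some BFV charge reduces to a residual model if and only if $\psi$ descends. If $\psi$ descends to $(E,s)$, then every residual model on $(E,s)$ is the reduction of an adapted charge.*
3. *If an adapted charge $S$ reduces to $(\mathbb F(M,E),S_{\rm res})$, there is an isomorphism of graded Poisson algebras $H^0_{\rm int}(D,\mathbb S)\cong C^\infty(\mathbb F(M,E))$ taking $[\check S]$ to $S_{\rm res}$. Moreover, as Poisson algebras,*
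$$H^0(D,\mathbb S+\check S)\cong H^0\big(H^0_{\rm int}(D,\mathbb S),[\check S]\big)\cong H^0\big(C^\infty(\mathbb F(M,E)),S_{\rm res}\big)\cong H^0(A,S)\cong C^\infty(\underline C).\tag{3}$$

**Theorem 2.** *For a system with smooth first stage, $\psi$ descends:*

1. *always, after replacing $F$ by a suitable open neighbourhood of $C$;*
2. *globally, if $l\le2$;*
3. *globally, after changing $\psi$ without changing $C$, if $C_{\rm res}$ is the regular zero set of a map $\underline\psi:M\to\mathbb R^l$.*

*The following examples limit what can be true.*

4. *There is a system with $l=3$ satisfying (2), with smooth first stage and global $\underline\psi$, for which $\mathcal C_S$ is not coisotropic for any BFV charge $S$.*
5. *There is a system satisfying (2), without smooth first stage, for which the same failure occurs on every neighbourhood of $C$.*

So, with smooth first stage, the conjectures hold near $C$, with the exact master equation. Under the standing assumptions of [CS] they hold globally for suitable generators. For arbitrary prescribed generators they can fail globally.

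The structure functions are arbitrary, the $\psi_a$ need not close under brackets, and the charge may have any degree in the antighosts. All charges of the special form assumed in [CS] are adapted, so Theorem 1(1) applies to them unchanged.

For the quantum statement we use complex coefficients and the normalisation $[f,g]_\star=\hbar\{f,g\}+O(\hbar^2)$. Ghosts are quantised by the Weyl–Clifford relations, and the bracket becomes $\hbar^{-1}[\cdot,\cdot]$. A *quantum BFV charge* is a square-zero element of degree one whose classical limit is a BFV charge.

**Theorem 3.** *Suppose the first stage is smooth and $\psi|_{C_0}=\pi^*\underline\psi$. Choose star products on $F$ and $M$ whose Deligne classes have the same pull-back to $C_0$. Let $\Omega_{\rm res}$ be a quantum BFV charge for $\underline\psi$ in $A_{\rm res}=C^\infty(M)[\lambda,\lambda^\dagger][[\hbar]]$.*

*Then there are an adapted quantum BFV charge $\Omega$ for $(\phi,\psi)$, and elements $\boldsymbol\Omega,\check\Omega$ deforming a strict double resolution of its classical limit, with*
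$$\boldsymbol\Omega^2=\check\Omega^2=[\boldsymbol\Omega,\check\Omega]=0 .$$
*Writing $A,D$ for the quantised algebras, they have these properties.*

1. *There are algebra isomorphisms $H^\bullet(D,\boldsymbol\Omega+\check\Omega)\cong H^\bullet(A,\Omega)$ and $H^0_{\rm int}(D,\boldsymbol\Omega)\cong A_{\rm res}$. The second takes $[\check\Omega]$ to $\Omega_{\rm res}$.*
2. *$H^0(A_{\rm res},\Omega_{\rm res})\cong H^0(A,\Omega)$ as algebras.*
3. *For every module $\mathcal H$ over the star product algebra of $F$, the double and ordinary BFV state spaces coincide:*
$$H^0\big(H^0_{\rm int}(\mathcal H[\lambda,\chi,\rho,\mu],\boldsymbol\Omega),\check\Omega\big)=H^0(\mathcal H[\lambda,\chi],\Omega).$$

*If the leaf space $\underline C$ is also smooth, then such star products and $\Omega_{\rm res}$ exist, with the algebra in part 2 a star product algebra on $\underline C$.*

Like the general theory in [CS], these results are finite-dimensional. I make no claim about the field-theoretic application.

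## 2. The algebraic construction

In this section $P$ is an abstract graded algebra, concentrated in finitely many degrees, of one of two kinds.

- **Classical case.** $P=\bar P$ is a graded Poisson algebra, and $\hbar=0$.
- **Quantum case.** $P=\bar P[[\hbar]]$ is an associative deformation of a graded commutative algebra $\bar P$, and $\{\cdot,\cdot\}=\hbar^{-1}[\cdot,\cdot]$.

Define $A$ and $D$ as before. In the quantum case they are $\hbar$-adically completed, and elements are written in normal order, with $b,r,u$ on the right. The symbols $(b)$, $(r,u)$ and so on denote left ideals.

### 2.1 Strict doubling

The idea is to write down two conjugate solutions of the master equation, one with internal degrees $\ge0$ and one with internal degrees $\le1$. A Birkhoff-type factorisation of the conjugating map then produces a solution satisfying both bounds. The first step is a shift of ghosts like the one in Kalkman's BRST model [Ka].

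**Proposition 4.** *Let $S\in A^1$ have weights $\le1$ and satisfy $\{S,S\}=0$. Let $S_1(\chi,b)$ be its part of weight one, and put*
$$\mathbb S=S_1(\rho,r)+\mu^ib_i .$$
*There are an element $\check S\in S+(r,u)$ of degree one and internal degree zero, polynomial in the ghosts, and an automorphism $\Psi$ of $D$ preserving degree, product and bracket, such that*
$$\Psi(S-\mu^ir_i)=\mathbb S+\check S .$$
*Consequently $\{\mathbb S,\mathbb S\}=\{\mathbb S,\check S\}=\{\check S,\check S\}=0$, and $\Psi|_A:(A,S)\to(D,\mathbb S+\check S)$ is a quasi-isomorphism.*

*Proof.* **Step 1: a nilpotent group.** Let $\mathfrak n$ consist of the degree-zero elements of $(u)$ that do not contain $\mu$. The $u_i$ are central among $\mu$-free elements, so a bracket of $n$ elements of $\mathfrak n$ lies in $(u)^n$. The algebra $P[\chi,b,\rho,r]$ is bounded in degree and $\deg u=-2$. Hence $\mathfrak n$ is a nilpotent Lie algebra.

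For $X\in\mathfrak n$, the derivation $\operatorname{ad}X=\{X,\cdot\}$ preserves degree and does not raise the number of $\mu$'s. It strictly raises the number of $u$'s minus the number of $\mu$'s. It is therefore nilpotent on each polynomial element, and the group $\exp\mathfrak n$ acts on $D$ by automorphisms preserving polynomiality.

**Step 2: a path of solutions.** Put $\kappa_i=b_i-r_i$. The substitution
$$\chi\mapsto\chi+\rho,\qquad b\mapsto b-t\kappa$$
defines a homomorphism $\iota_t:A\to D$ that fixes $P$ and preserves brackets. Its image has zero bracket with $\kappa$, $\mu$ and $u$. Moreover
$$\tfrac{d}{dt}\iota_t(a)=-\kappa_i\,\iota_t\{\chi^i,a\},$$
since both sides are derivations along $\iota_t$ and agree on generators. Define
$$T^t=\iota_t(S)+\mu^i\kappa_i,\qquad G_t=u_i\,\iota_t\{S,\chi^i\}\in\mathfrak n .$$
Since $\{S,\{S,\chi^i\}\}=0$, we have
$$\{T^t,G_t\}=\kappa_i\,\iota_t\{S,\chi^i\}=-\tfrac d{dt}T^t .$$
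Thus $\frac d{dt}T^t=\{G_t,T^t\}$. As $G_t$ is polynomial in $t$ and $\mathfrak n$ is nilpotent, this equation integrates by a finite Magnus expansion. Hence $T^1=gT^0$ for some $g\in\exp\mathfrak n$.

**Step 3: the endpoints.** The element $T^0=S(\chi+\rho,b)+\mu b-\mu r$ has internal degrees $\ge0$. Its part of internal degree zero is $S-\mu r$.

In $T^1=S(\chi+\rho,r)+\mu b-\mu r$, a term of $S$ with $m$ factors $\chi$ and $n$ factors $b$ contributes internal degrees at most $m-n\le1$. So $T^1$ has internal degrees $\le1$, and its part of internal degree one is $\mathbb S$.

**Step 4: factorisation.** Write $\mathfrak n=\mathfrak n_-\oplus\mathfrak n_+$, the parts of internal degree $<0$ and $\ge0$. We claim there are $X_\pm\in\mathfrak n_\pm$ with $e^{X_-}g=e^{X_+}$.

Start with $X_\pm=0$. If $e^{X_-}ge^{-X_+}=e^Z$ with $Z=Z_-+Z_+\in(u)^n$, replace $X_-$ by $X_--Z_-$ and $X_+$ by $X_++Z_+$. The new error lies in $(u)^{n+1}$, so the process terminates. Set
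$$T=e^{\operatorname{ad}X_+}T^0=e^{\operatorname{ad}X_-}T^1 .$$
The first expression has internal degrees $\ge0$. The second has internal degrees $\le1$, with top part $\mathbb S$. Therefore
$$T=\mathbb S+\check S,\qquad \check S=e^{\operatorname{ad}X_0}(S-\mu r),$$
where $X_0$ is the part of $X_+$ of internal degree zero.

**Step 5: the restriction of $\check S$.** Let $D_0$ be the part of $D$ of internal degree zero. A monomial of $D_0$ contains $r$ or $u$ if and only if it contains $\rho$ or $\mu$. It follows that $D_0\cap(r,u)$ is a Lie ideal of $D_0$. Classically, this is because its elements vanish to second order at $\rho=r=\mu=u=0$. In the quantum case, it is a two-sided ideal with $\hbar$-torsion-free quotient. This ideal contains $X_0$ and $\mu r$, so $\check S\in S+(r,u)$.

**Step 6: conclusion.** The automorphism $e^{\operatorname{ad}(\rho^ib_i)}$ sends $\chi\mapsto\chi+\rho$ and $r\mapsto r-b$, and fixes the other generators. It takes $S-\mu r$ to $T^0$. Put $\Psi=e^{\operatorname{ad}X_+}e^{\operatorname{ad}(\rho b)}$.

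The element $S-\mu r$ satisfies the master equation, so $T$ does too. The three stated identities are its components of internal degree $2$, $1$ and $0$.

Finally, $(D,S-\mu r)$ is the tensor product of $(A,S)$ with the polynomial complex $\rho\mapsto-\mu$, $u\mapsto-r$. This differential preserves normal order, and the complex contracts onto the constants by the Poincaré lemma. ∎

### 2.2 Lifting a reduced charge

Let $J_1,\dots,J_k\in P^0$ and $I=\sum PJ_i$. Call $J$ *first class* if:

- **(F1)** the Koszul complex $(\bar P[b],\delta)$, with $\delta b_i=\bar J_i$, is exact in positive $b$-degree;
- **(F2)** $\{J_i,J_j\}\in I$;
- **(F3)** in the quantum case, $\hbar a\in I$ implies $a\in I$.

Assume this for the rest of the section, and put
$$N=\{a\in P:\{J_i,a\}\in I\text{ for all }i\},\qquad R=N/I,$$
$$\mathbb I=(b,J)=I[\chi]\oplus(b)\subset A,\qquad B=N+\mathbb I .$$
Then $B$ is closed under product and bracket, $\mathbb I$ is a two-sided ideal of $B$ for both operations, and $B/\mathbb I=R$. Classically this follows from (F2) and the Leibniz and Jacobi identities. In the quantum case, (F3) gives $N=\{a:Ia\subset I\}$. This proves the statements about products, and those about brackets follow on dividing commutators by $\hbar$, using (F3).

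Give $b$ *order* $1$ and $\hbar$ order $2$. Let $A^{[n]}$ consist of the elements whose terms have order $\ge n$. This filtration is complete, and it is finite in the classical case.

In a bracket, a term with $j\ge1$ contractions of $\chi$ with $b$ changes the total order by $2(j-1)-j=j-2$. Terms involving the bracket of $P$ do not lower it. Hence
$$\{A^{[m]},A^{[n]}\}\subset A^{[m+n-1]} .$$
For $U\in P^1+\chi^iJ_i+(b)$ of degree one, the operator $\{U,\cdot\}$ therefore acts on lowest-order terms as $\delta$.

**Lemma 5.** *Let $U$ be as above, and let $a\in\mathbb I\cap A^{[n]}$ have degree $d$ and satisfy $\{U,a\}=0$. There is $z\in(b)\cap A^{[n+1]}$ of degree $d-1$ with $a-\{U,z\}\in A^{[n+1]}$. If $a$ has weights $\le2$, then $z$ can be chosen with weights $\le1$.*

*Proof.* The order-$n$ part of $a$ is $\delta$-closed. Its components of positive $b$-degree are $\delta$-exact by (F1). Its $b$-free component lies in the ideal generated by $\bar J$, by $a\in\mathbb I$ and (F3), so it is also $\delta$-exact. Take $z$ to be a primitive, chosen weight by weight. The last claim holds because $\delta$ has weight $1$. ∎

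The next proof is the usual BFV induction [St], with control of weights.

**Proposition 6.** *Let $\sigma\in N^1$ satisfy $\{\sigma,\sigma\}\in I$. There is $S\in\sigma+\chi^iJ_i+(b)$, of degree one and weights $\le1$, with $\{S,S\}=0$.*

*Proof.* Start with $U=\sigma+\chi J$ and $n=0$. Suppose $U\in\sigma+\chi J+(b)$ has weights $\le1$ and $a=\{U,U\}\in A^{[n]}$.

Since $U\in\sigma+\mathbb I$, we have $a\in\mathbb I$. Also $a$ has weights $\le2$, and $\{U,a\}=0$ by the Jacobi identity. With $z$ from Lemma 5,
$$\{U-\tfrac12z,U-\tfrac12z\}=a-\{U,z\}+\tfrac14\{z,z\}\in A^{[n+1]} .$$
Iterate and use completeness. ∎

**Proposition 7.** *Let $S$ be any element with the properties in Proposition 6.*

1. *The complex $(\mathbb I,S)$ is acyclic. Hence $R\leftarrow B\to A$ induces a map $j:H(R,[\sigma])\to H(A,S)$ preserving product and bracket. Under $H(A)\cong H(A/\mathbb I)$, it is induced by the inclusion $R\subset A/\mathbb I=(P/I)[\chi]$.*
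2. *With $\mathbb S,\check S$ from Proposition 4, there is an isomorphism $H^0_{\rm int}(D,\mathbb S)\cong R$ preserving product and bracket and taking $[\check S]$ to $[\sigma]$.*

*Proof.* (1) Since $S\in B$, both $B$ and $\mathbb I$ are subcomplexes. Applying Lemma 5 repeatedly with $U=S$ gives every cocycle in $\mathbb I$ a primitive in $(b)$. The other claims follow.

(2) The weight-two part of the master equation is $\{S_1,S_1\}=0$, and $S_1\in\chi J+(b)$. So part 1 applies to $S_1$, with $\sigma=0$.

The complex $(P/I)[\chi]$ has no negative weights, and its differential on weight zero is $a\mapsto\chi^i\{J_i,a\}$. Thus $j$ identifies $R$ with the weight-zero cohomology of $(A,S_1)$. Renaming the variables, $R\cong H^0_{\rm int}(P[\rho,r],S_1(\rho,r))$.

The complex $(D,\mathbb S)$ is the tensor product of $P[\rho,r]$ with the polynomial complex $\chi\mapsto\mu$, $u\mapsto b$. So $P[\rho,r]\subset D$ is a quasi-isomorphism, which gives the required isomorphism.

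On cocycles in $P[\rho,r]$ it is given by the map $e:D\to P/I$ that takes the constant term modulo $I$. Any $f$ of internal degree $-1$ lies in $(r,u)$, so $\{\mathbb S,f\}\in(r,u,b,J)\subset\ker e$. Therefore $e$ computes the isomorphism on all cocycles of internal degree zero. Finally, $e(\check S)=[\sigma]$. ∎

## 3. Proof of Theorem 1

Return to $P=C^\infty(F)[\lambda,\lambda^\dagger]$. In $P$ or $A$, let $\mathfrak m$ be the ideal generated by the ghosts and antighosts.

### Part 1

An adapted charge has the form
$$S\equiv\sigma+\chi^iJ_i\pmod{(b)},\qquad\sigma,J_i\in P .$$
Then $\{S,b_i\}|_{b=0}=J_i$ and $\mathbb I_S=(b,J)$. Part 1 now follows from Proposition 4.

We note for later use that Proposition 7 also applies. Since $J_i\equiv\phi_i$ modulo $\mathfrak m^2$, condition (F1) follows from the regularity of $\phi$ by the finite $\mathfrak m$-adic filtration. Setting $b=0$ in the master equation shows that $\{\sigma,\sigma\}$, $\{J_i,\sigma\}$ and $\{J_i,J_j\}$ lie in $I$.

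### Part 2: necessity

Suppose a BFV charge $S$ reduces to $(\mathbb F(M,E),S_{\rm res})$. Since $\{S,b_i\}\equiv\phi_i$ modulo $\mathfrak m^2$, the manifold $\mathcal C_S$ has body $C_0$ and odd coordinates $\chi,\lambda,\lambda^\dagger$.

The linear part of $p^*$ in degree one is a bundle map $\tau:\pi^*E\to C_0\times\langle\chi,\lambda\rangle$. It is injective because $p$ is a submersion.

The vector fields $\{b_i,\cdot\}=\partial/\partial\chi^i$ are characteristic, so they annihilate the image of $p^*$. Hence $\tau$ takes values in $\langle\lambda\rangle=\mathbb R^l$. Since $\operatorname{rank}E=\operatorname{codim}C_{\rm res}=l$, it is an isomorphism onto $C_0\times\mathbb R^l$. The linear part of $p^*S_{\rm res}=S|_{\mathcal C_S}$ reads $\tau(\pi^*s)=\psi|_{C_0}$.

### Part 2: sufficiency

Let $\psi$ descend via $\tau$ to $(E,s)$. Then $s$ is transverse to zero with zero set $C_{\rm res}$, so residual models on $(E,s)$ exist. Fix one.

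Transport the connection $\pi^*\nabla$ to $C_0\times\mathbb R^l$ by $\tau$, and extend its connection form $\varpi$ to $F$. On the graded manifold $\mathbb F(F,\mathbb R^l)$, whose functions are $P$, we now have two forms of type (1). One is the standard form $\omega_0$, and the other is
$$\omega_1=\omega_0+d\beta,\qquad\beta=-\lambda^\dagger_a\varpi^a_c\lambda^c .$$

Let $Z_1=\{\phi=0\}\subset\mathbb F(F,\mathbb R^l)$. The isomorphism $\tau$ gives a submersion $p_1:Z_1\to\mathbb F(M,E)$. By naturality, it pulls the form (1) back to $\omega_1|_{Z_1}$. The kernel of $\omega_1|_{Z_1}$ is therefore $\ker dp_1$, of rank $k=\operatorname{codim}Z_1$. So $Z_1$ is coisotropic for $\omega_1$, with reduction $p_1$.

The linear term of $p_1^*S_{\rm res}$ is $\lambda^a\psi_a|_{C_0}$. Extend $p_1^*S_{\rm res}$ to $\sigma_1\in P^1$ with linear term $\lambda^a\psi_a$.

We return to $\omega_0$ by Moser's argument; compare [Ro, Sc2]. The forms $\omega_t=\omega_0+t\,d\beta$ are nondegenerate, since $d\beta$ has coefficients in $\mathfrak m$. Define $V_t$ by $\iota_{V_t}\omega_t=-\beta$.

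This vector field has degree zero and coefficients in $\mathfrak m^2$. By parity it maps the odd coordinates into $\mathfrak m^3$, so $V_t\mathfrak m^n\subset\mathfrak m^{n+2}$. Its flow $\Phi_t$ is thus a finite sum of iterated integrals. It satisfies $\Phi_1^*\omega_1=\omega_0$ and $(\Phi_1^*-1)\mathfrak m^n\subset\mathfrak m^{n+2}$.

Put $J_i=\Phi_1^*\phi_i$ and $\sigma=\Phi_1^*\sigma_1$. Then $Z=\{J=0\}$ is coisotropic for $\omega_0$, with reduction $p_1\Phi_1$, and $\sigma|_Z=(p_1\Phi_1)^*S_{\rm res}$. Hence $J$ is first class, $\sigma\in N$, and $\{\sigma,\sigma\}\in I$.

Proposition 6 gives a solution $S\in\sigma+\chi J+(b)$ of weights $\le1$. Modulo antighosts it equals $\lambda\psi+\chi\phi$, so it is an adapted BFV charge. Finally $\mathcal C_S=Z\times\mathbb R^k[1]$, and the restrictions of the symplectic form and of $S$ are pulled back from $\omega_0|_Z$ and $\sigma|_Z$. So $S$ reduces to the given model.

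### Part 3

The algebra $R=N/I$ consists of the functions on $\mathcal C_S$ annihilated by the characteristic vector fields $\partial/\partial\chi^i$ and $\{J_i,\cdot\}$. The fibres of $\pi$ are connected, so $p^*$ identifies $C^\infty(\mathbb F(M,E))$ with $R$, and $S_{\rm res}$ with $[\sigma]$. Proposition 7(2) gives the first claim.

For (3), we identify the map $j$ of Proposition 7(1). Let $\mathcal L(C)$ denote the leafwise de Rham algebra. The BFV quasi-isomorphism $A\to\mathcal L(C)$ kills $\mathbb I$, so we obtain a dg algebra map $R\to A/\mathbb I\to\mathcal L(C)$.

This map kills the antighosts and sends $f\in C^\infty(M)$ to $\pi^*f|_C$. It therefore factors through a dg algebra map $\mathcal L(C_{\rm res})\to\mathcal L(C)$. That map is $\pi^*$, because functions and their differentials generate. So $j$ is $\pi^*$ on leafwise cohomology.

The fibres of $C\to C_{\rm res}$ are connected, and the characteristic distribution of $C$ is the preimage of that of $C_{\rm res}$. Thus $\pi^*$ is bijective on $H^0$. If $\pi^*\alpha=df$ leafwise, then $f$ is constant on the fibres and descends to a primitive of $\alpha$. Both cohomologies vanish in negative degrees. We have proved:
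$$j\text{ is bijective in degrees}\le0\text{ and injective in degree }1.\tag{4}$$
Together with part 1 and the BFV theorem, this gives (3). ∎

**Remark.** Nontrivial bundles $E$ occur even for constant structure functions. Take $F=T^*S^3$ with $S^3\subset\mathbb C^2$, let $\phi$ be the momentum of the Hopf action, and let $\psi=z_1$. Then $M=T^*S^2$ and $C_{\rm res}$ is a cotangent fibre. The section $s|_{S^2}$ has exactly one transverse zero, so $E$ is nontrivial.

## 4. Proof of Theorem 2

### Part 1

On a tubular neighbourhood $M'$ of $C_{\rm res}$, let $E$ be the pull-back of the normal bundle and $s$ its tautological section. The components of $\pi^*s$ locally generate the ideal of $C$ in $C_0$. A partition of unity therefore gives a bundle map $\tau$ over $\pi^{-1}(M')$ with $\tau(\pi^*s)=\psi$. Differentiating at points of $C$ shows that $\tau$ is invertible there. So it is invertible on an open set $U\subset C_0$ containing $C$.

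It remains to make the fibres connected. Let $L$ be the space of connected components of the fibres of $\pi|_U$. The quotient map $U\to L$ is open, so submersion charts show that $L\to M$ is a local homeomorphism. It is bijective over $C_{\rm res}$.

A section of an étale space over a closed subset of a paracompact space extends to a neighbourhood [Go, II.3.3.1]. So the section over $C_{\rm res}$ extends to an open set $M''$. The image of the extension is open in $L$. Its preimage $U'\subset U$ is open, contains $C$, and maps onto $M''$ with connected fibres. Replace $F$ by $F\setminus(C_0\setminus U')$.

### Part 2

The case $l=0$ is trivial. Otherwise identify $\mathbb R^l$ with $\mathbb K=\mathbb R$ or $\mathbb C$. For $l=2$, the coorientation of $C$ given by $d\psi$ descends to $C_{\rm res}$, since the fibres are connected. In both cases the bundle $E\to M'$ above is thus a $\mathbb K$-line bundle. Extend $(E,s)$ to $M$ by gluing it, using $s$, to the trivial line bundle on $M\setminus C_{\rm res}$.

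Near $C$ we have the isomorphism $\tau$ of part 1, which preserves orientation if $l=2$. Off $C$ we have the unique $\mathbb K$-linear isomorphism taking $\pi^*s$ to $\psi$.

At a point off $C$, consider the real isomorphisms taking $\pi^*s$ to $\psi$, required to preserve orientation if $l=2$. They form a point or an open half-plane, hence a convex set. So the two choices can be patched by a partition of unity.

### Part 3

Replace $\psi$ by any extension of $\pi^*\underline\psi$ to $F$, and take $E$ trivial.

### A necessary condition for coisotropy

**Lemma 8.** *Let $S$ be any BFV charge with $\mathcal C_S$ coisotropic. Let $\epsilon:A\to P$ set $\chi=b=0$, and put $J_i=\epsilon\{S,b_i\}$, $\sigma=\epsilon S$ and $I=(J)\subset P$. Then $\{I,I\}\subset I$ and $\{\sigma,I\}\subset I$.*

*Proof.* The ideal $\mathbb I_S$ is stable under $\{b_i,\cdot\}=\partial/\partial\chi^i$. Hence it is stable under each operator $1-\chi^i\partial/\partial\chi^i$ (no sum), which sets $\chi^i=0$. It contains $b$, so it is stable under $\epsilon$.

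Thus $\mathbb I_S\cap P=\epsilon(\mathbb I_S)=I$, which gives $\{I,I\}\subset I$. The master equation gives $\{S,\mathbb I_S\}\subset\mathbb I_S$. So $\{\sigma,a\}=\epsilon\{S,a\}\in I$ for $a\in I$. ∎

In this situation the operators $\nabla_i=\{J_i,\cdot\}$ act on the degree-one part of $P/(I+\mathfrak m^3)$, which is $C^\infty(C_0)\otimes\langle\lambda\rangle$. They define a connection on $C_0\times\mathbb R^l$ along the leaves.

This connection is flat, because $\{J_i,J_j\}=c_{ij}^nJ_n$ implies $[\nabla_i,\nabla_j]=c_{ij}^n\nabla_n$. The section $\psi$ is parallel, because $\{J_i,\sigma\}\in I$. Writing $J_i=\phi_i+g_{ia}^c\lambda^a\lambda^\dagger_c+\cdots$, this last statement reads
$$g_{ia}^c\psi_c=\{\psi_a,\phi_i\}\quad\text{on }C_0.\tag{5}$$

### Part 4

Let $X\subset\mathbb R^3_x\times\mathbb R^3_q$ be the complement of the closed set $\{q\ne0,\ x=q/|q|^2\}$. On $F=T^*X$, let $\phi_i$ be the momentum conjugate to $x_i$, and put
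$$\psi=q-|q|^2x .$$
Then $\psi$ vanishes exactly on $\{q=0\}$, and does so regularly. We have $\{\phi_i,\phi_j\}=\{\psi_a,\psi_c\}=0$ and $\{\phi_i,\psi_a\}=\pm|q|^2\delta_{ia}\in(\psi)$, so (2) holds. The first stage is smooth, with $M=T^*\mathbb R^3_q$ and $\underline\psi=q$.

Suppose some $\mathcal C_S$ is coisotropic. A leaf with $q\neq0$ is $\mathbb R^3\setminus\{q/|q|^2\}$, which is simply connected. On it, the nonzero parallel section $\psi$ extends to a parallel frame of $\mathbb R^3$.

On a sphere centred at $q/|q|^2$, the vector $\psi$ is normal to the sphere. A second member of the frame therefore projects to a nowhere vanishing tangent vector field on $S^2$. This is impossible.

### Part 5

Let $F=T^*\mathbb T^2\times T^*\mathbb R^2\times T^*\mathbb R^4$, with canonical pairs $(x_i,\xi_i)$, $(y_i,\eta_i)$ and $(q_a,p_a)$. Put $\psi=q$ and $\phi_i=\xi_i+h_i$, where
$$h_1=p_1(y_1q_3+y_2q_4),\qquad h_2=p_2(\eta_1q_4-\eta_2q_3).$$
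Then $\{\phi_1,\phi_2\}=p_1p_2(q_3q_4-q_4q_3)=0$, and $\{\psi_a,\phi_i\}\in(\psi)$. So (2) holds.

Write $z=(y,\eta,q,p)$. Suppose some $\mathcal C_S$ is coisotropic near the torus $\{\xi=z=0\}\subset C$. Near this torus, $(x,z,\lambda,\lambda^\dagger)$ are coordinates on $\{J=0\}$. So $I$ has generators $\xi_i+H_i$ with $H_i$ independent of $\xi$.

By Lemma 8 their bracket lies in $I$. It is independent of $\xi$, so it vanishes:
$$\{H_1,H_2\}=\partial_{x_1}H_2-\partial_{x_2}H_1 .\tag{6}$$

Expand $H_i=h_i+\gamma_i+K_i+\cdots$, with $\gamma_i$ quadratic and $K_i$ quartic in $\lambda,\lambda^\dagger$. Equation (5) applies to these generators too. Differentiating it in $q$ at $q=0$ gives
$$\gamma_1|_{q=0}=\lambda^1(y_1\lambda^\dagger_3+y_2\lambda^\dagger_4),\qquad\gamma_2|_{q=0}=\lambda^2(\eta_1\lambda^\dagger_4-\eta_2\lambda^\dagger_3).$$

Consider the quartic part of $\{H_1,H_2\}$ at $z=0$. The terms involving $K_i$ vanish, because $dh_i=0$ and $\gamma_i=0$ there. The $(q,p)$-bracket of $\gamma_1$ and $\gamma_2$ vanishes, because $\partial_p\gamma_i=0$ at $q=0$. What remains is their $(y,\eta)$-bracket,
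$$\lambda^1\lambda^\dagger_3\lambda^2\lambda^\dagger_4-\lambda^1\lambda^\dagger_4\lambda^2\lambda^\dagger_3=2\lambda^1\lambda^\dagger_3\lambda^2\lambda^\dagger_4 .$$
Its integral over $\mathbb T^2$ is nonzero, which contradicts (6). By part 1 and Theorem 1, the first stage of this system cannot be smooth. ∎

These two systems admit no adapted charge. In particular they admit no charge of the special form assumed in [CS], so they do not contradict the theorems stated there.

## 5. Proof of Theorem 3

We use the following theorem of Bordemann [Bo, §3.5].

> Let $C_0\subset F$ be a closed coisotropic submanifold with smooth reduction $\pi:C_0\to M$. Suppose the Deligne classes of star products $\star$ on $F$ and $\star_M$ on $M$ have the same pull-back to $C_0$. Then $C^\infty(C_0)[[\hbar]]$ has a $\star$–$\star_M$ bimodule structure deforming the one given by restriction and $\pi^*$.

**The quantum constraints.** The map $f\mapsto f\cdot1$ deforms restriction to $C_0$, so it is onto. Let $I_0$ be its kernel. This is a left ideal satisfying (F3).

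Write $\phi_i\cdot1=\hbar f_i\cdot1$ and put $J_i=\phi_i-\hbar f_i\in I_0$. If $f\in I_0$, its classical limit is $\sum a_i\phi_i$ for some $a_i$, so $f-\sum a_i\star J_i\in\hbar I_0$. Iterating shows that the $J_i$ generate $I_0$. Condition (F1) follows from the regularity of $\phi$. Condition (F2) follows from $[J_i,J_j]\in I_0$ and (F3).

**The reduced algebra.** Let $N_0=\{a:I_0\star a\subset I_0\}$. For $g\in C^\infty(M)[[\hbar]]$ choose $\hat g$ with $\hat g\cdot1=1\cdot g$. The two actions commute, so $\hat g\in N_0$, and $g\mapsto[\hat g]$ is an algebra homomorphism to $N_0/I_0$. It is injective because $g\mapsto1\cdot g$ deforms $\pi^*$.

To see that it is onto, let $a\in N_0$. Since $\{J_i,a\}\in I_0$, the classical limit of $a$ restricts on $C_0$ to some $\pi^*g$. So $(a-\hat g)\cdot1=\hbar a'\cdot1$ for some $a'$, and $a'\in N_0$ by (F3). Iterating gives $a\cdot1=1\cdot(g+\hbar g'+\cdots)$.

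Now let $P$ be the tensor product of $(C^\infty(F)[[\hbar]],\star)$ with the Clifford algebra of $\lambda,\lambda^\dagger$. Then $J$ is first class in $P$, and $R\cong A_{\rm res}$.

**The charges and part 1.** Choose a representative $\sigma\in N^1$ of $\Omega_{\rm res}$. After adding an element of $I$, its classical linear term is $\lambda^a\psi_a$. Proposition 6 gives an adapted quantum BFV charge $\Omega\in\sigma+\chi J+(b)$. Proposition 4 gives $\boldsymbol\Omega$ and $\check\Omega$ with the stated identities. Propositions 4 and 7(2) give part 1.

**Part 2.** The inclusion $R\subset A/\mathbb I$ is a map
$$C^\infty(M)[\lambda,\lambda^\dagger][[\hbar]]\to C^\infty(C_0)[\lambda,\lambda^\dagger,\chi][[\hbar]]$$
deforming the injection $\pi^*$. Its cokernel is therefore a complex $K\cong\bar K[[\hbar]]$ deforming the classical cokernel $\bar K$.

By (4), $H^n(\bar K)=0$ for $n\le0$. Solving order by order in $\hbar$ gives $H^n(K)=0$ for $n\le0$. So the algebra map $j$ of Proposition 7(1) is bijective in degree zero.

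**Part 3.** The three charges are polynomial in the ghosts. They act on the stated spaces, with the antighosts acting as derivatives that annihilate $\mathcal H$. These spaces have no negative degrees or internal degrees. The two sides of the claimed equality are therefore
$$\{v\in\mathcal H:\boldsymbol\Omega v=\check\Omega v=0\}\qquad\text{and}\qquad\{v\in\mathcal H:\Omega v=0\}.$$
For $v\in\mathcal H$ we have $\check\Omega v=\Omega v=\sigma v+\chi^iJ_iv$ and $\boldsymbol\Omega v=\rho^iJ_iv$. Thus $\Omega v=0$ implies $\boldsymbol\Omega v=0$, and the two spaces agree.

**Existence when $\underline C$ is smooth.** On each of $F$, $M$ and $\underline C$, choose a star product whose Deligne class consists only of its leading term. That term is a universal multiple of the symplectic class divided by $\hbar$. The pull-back conditions on $C_0$ and on $C_{\rm res}$ then hold.

Apply what we have just proved to the system $C_{\rm res}=C_{\rm res}\subset M$, which has $l=0$ and residual charge zero. This yields a quantum BFV charge $\Omega_{\rm res}$ for $\underline\psi$. By part 2, its zeroth cohomology is the chosen star product algebra of $\underline C$. ∎
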